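\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Oh}{\widehat{\mathscr{O}}}
\newcommand{\Ih}{\widehat{\mathscr{I}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cO}{\mathbin{\widehat{\otimes}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
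\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Overconvergent Eichler--Shimura]{A direct proof of the overconvergent Eichler--Shimura theorem for the modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez Camargo proved that, near a classical weight, the small slope overconvergent cohomology of a modular curve is an extension of the $H^0$ of higher Coleman theory by its $H^1$. His argument rests on Faltings's Eichler--Shimura decomposition and on two classicality theorems. We give a proof that uses none of these three results and no de Rham period sheaves. Taylor expansion around the Hodge--Tate period reduces the theorem to the non-triviality of the monodromy of the Tate curve. The proof works at every weight whose derivative avoids finitely many explicit integers.
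\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Write $C$ for the completion of $\overline{\Q}_p$ and $G$ for the absolute Galois group of $\Q_p$. Let $X$ be a compactified modular curve of neat tame level, regarded as an adic space over $\Q_p$ with the log structure given by its cusps $D$. Let $Y=X\setminus D$, let $E$ be the universal elliptic curve, and let $\omega$ be the Hodge bundle. For $\kappa=(k_1,k_2)\in\Z^2$ put $\omega^\kappa=\omega^{k_1-k_2}$ and $w_0\kappa=(k_2,k_1)$, and put $\alpha=(1,-1)$. If $\kappa$ is dominant, that is $k_1\ge k_2$, let $V_\kappa=\Sym^{k_1-k_2}T_pE\otimes\Q_p(k_2)$.

\begin{theo}[Faltings \cite{Fal}]\label{thm:faltings}
There is a Galois equivariant decomposition
\[
H^1(Y_C,V_\kappa)\otimes C=H^1(X_C,\omega^{w_0\kappa})(k_1)\oplus H^0(X_C,\omega^{\kappa+\alpha})(k_2-1).
\]
\end{theo}

Andreatta, Iovita and Stevens \cite{AIS} interpolated the projection to $H^0$. Rodr\'iguez Camargo \cite{RC} interpolated both summands, using the higher Coleman theory of Boxer and Pilloni \cite{BP1}. This paper gives a simpler proof of his theorem.

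To state it, take the level at $p$ to be $\Gamma=\Gamma_0(p^n)$ with $n\ge1$, and fix rational numbers $\epsilon\ge\delta\ge n$. Let $R$ be a uniform Banach $\Q_p$-algebra and $R_C=R\cO C$. Let $\chi=(\chi_1,\chi_2)$ be a pair of $\delta$-analytic characters $\Z_p^\times\to R^\times$. We write characters as exponents and set
\[
\nu=\chi_1-\chi_2,\qquad \dot\nu=\tfrac{d}{dt}\big|_{t=1}\,t^{\nu}\in R,\qquad \mathsf b=\dot\nu+1 .
\]
Let $\sA_\chi$ and $\sD_\chi$ be the pro-Kummer-\'etale sheaves of $\delta$-analytic functions and distributions of weight $\chi$, with scalars extended to $\Oh$. For $w\in\{1,w_0\}$, let $H^0_w$ and $H^1_{w,c}$ denote coherent cohomology, without and with supports, of the $\epsilon$-neighbourhood of the $w$-ordinary locus of $X_C$. All definitions are recalled below.

\begin{theo}[{\cite[Theorem 4.2.2]{RC}}]\label{thm:main}
There are maps
\begin{equation}\label{eq:A}
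0\to H^1_{1,c}(\omega^{w_0\chi})(\chi_1)\xrightarrow{\ES^\vee}H^1(X_C,\sA_\chi)\xrightarrow{\ES}H^0_{w_0}(\omega^{\chi+\alpha})(\chi_2-1)\to0
\end{equation}
with the following properties.
\begin{enumerate}
\item $\ES\circ\ES^\vee=0$.
\item Let $\chi$ be the universal character of an affinoid $\mathcal V=\mathrm{Spa}\,R$ in weight space, and let $\kappa\in\mathcal V$ be dominant. Then this diagram commutes:
\[
\begin{tikzcd}[column sep=small]
H^1_{1,c}(\omega^{w_0\chi})(\chi_1)\ar[r]\ar[d]&H^1(X_C,\sA_\chi)\ar[r]\ar[d]&H^0_{w_0}(\omega^{\chi+\alpha})(\chi_2-1)\ar[d]\\
H^1_{1,c}(\omega^{w_0\kappa})(k_1)\ar[r]\ar[d,"\mathrm{Cor}"]&H^1(X_C,\sA_\kappa)\ar[r]&H^0_{w_0}(\omega^{\kappa+\alpha})(k_2-1)\\
H^1(X_C,\omega^{w_0\kappa})(k_1)\ar[r]&H^1(X_C,V_\kappa)\otimes C\ar[r]\ar[u]&H^0(X_C,\omega^{\kappa+\alpha})(k_2-1).\ar[u,"\mathrm{Res}"]
\end{tikzcd}
\]
\item All these maps commute with $G$ and with the normalised operators $U_p^t$. In particular they preserve finite slope parts.
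\item If $h<k_1-k_2+1$, there is an open affinoid neighbourhood $\mathcal V'\subset\mathcal V$ of $\kappa$ over which the slope $\le h$ part of \eqref{eq:A} is a short exact sequence of finite free $\OO(\mathcal V')\cO C$-modules.
\item This short exact sequence splits $G$-equivariantly once $\mathsf b$ is inverted.
\end{enumerate}
The same holds, with $U_p$ in place of $U_p^t$ and $\sD_\kappa\to V_\kappa^\vee\otimes\Oh$ in place of $V_\kappa\otimes\Oh\to\sA_\kappa$, for
\begin{equation}\label{eq:D}
0\to H^1_{w_0,c}(\omega^{-\chi})(-\chi_2)\to H^1(X_C,\sD_\chi)\to H^0_{1}(\omega^{-w_0\chi+\alpha})(-\chi_1-1)\to0 .
\end{equation}
Both statements also hold with compact support in the middle and a twist by $-D$ at the two ends.
\end{theo}

\begin{remark}
We prove more than (4) and (5). The point $\kappa$ may be replaced by any weight at which $\dot\nu$ is not an integer in $[0,h-1]$; see Theorem \ref{thm:exact}. The separate theorem of \cite{RC} on duality pairings is not discussed here.
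\end{remark}

The substance of the theorem is (4). In \cite{RC} it is checked at $\kappa$ and then spread out. This takes the classicality theorem for coherent $H^0$ and $H^1$, the classicality theorem for modular symbols, and Theorem \ref{thm:faltings}. The last is deduced there from the relative de Rham comparison theorem and a BGG resolution.

We compute directly in the family. Let $Z$ be a small closed neighbourhood of the $1$-ordinary locus. The sequence \eqref{eq:A} will turn out to be the long exact sequence of the pair $(X,Z)$. Near each of the two ordinary loci, Taylor expansion to order $N>h$ replaces $\sA_\chi$ by an iterated extension of $N$ line bundles. The remainder does not contribute, because the Hecke operator substitutes $pt$ for $t$. The cohomology groups of consecutive line bundles cancel through the connecting map $\theta$ of the Hodge--Tate sequence, which is bijective by a computation at a cusp. Two groups survive. One is the term wanted in \eqref{eq:A}. The other has slope at least $N$, as one more application of $\theta$ shows.

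Section \ref{sec:flag} contains the two Taylor expansions. Section \ref{sec:curve} treats $\theta$, the Hecke operators and slopes. Section \ref{sec:ES} proves the theorems and ends with an account of what we owe to earlier work. No result of \cite{RC} is used. The published results we rely on are labelled (A)--(E).

\subsection*{Notation}
We give $R$ its spectral norm and write $R_C^+$ for the unit ball of $R_C$. Let $\BB$ be the closed unit disc, and let $\BB_r=\Z_p+p^r\BB$ for $r\ge0$. A character is $\delta$-analytic if it extends to $\Z_p^\times(1+p^\delta\BB)$; the extension has absolute value $1$ everywhere. A twist $(\chi_i)$ is by the composite of $\chi_i$ with the cyclotomic character. We write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, $\Delta=\det\gamma$ and $\varpi=\mathrm{diag}(1,p)$. Thus $\Gamma\subset\GL_2(\Z_p)$ is defined by $c\in p^n\Z_p$. Cohomology is analytic for the sheaves $\omega^\mu$ and pro-Kummer-\'etale otherwise.

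\section{Sheaves on the flag variety}\label{sec:flag}

\subsection{Principal series and line bundles}

Let $\GL_2$ act on $\mathbb P^1$ by $[x:y]\gamma=[ax+cy:bx+dy]$. On the coordinates $z=y/x$ and $u=1/z$ this gives
\[
\gamma z=(b+dz)/j_{w_0},\qquad \gamma u=(c+au)/j_1,\qquad\text{where } j_{w_0}=a+cz,\quad j_1=d+bu .
\]
For $r\ge n$ we have disjoint $\Gamma$-stable affinoids
\[
\Omega_{w_0}(r)=\{z\in\Z_p+p^r\BB\},\qquad \Omega_1(r)=\{u\in p^n\Z_p+p^r\BB\}.
\]
Put $\OO_R=\OO\cO R$. Below, \emph{equivariant} refers to both $\Gamma$ and $\varpi$. For a sheaf on $\Omega_w(\epsilon)$, the action of $\varpi$ is given only at points $P$ such that $P$ and $P\varpi$ lie in $\Omega_w(\epsilon)$. It need not be invertible.

Let $\sA=\sA_\chi$ be the sheaf of analytic functions of a variable $t\in\BB_\delta$ with coefficients in $\OO_R$. Writing $\gamma t=(b+dt)/(a+ct)$, the action is
\[
(\gamma f)(z,t)=(a+ct)^\nu\Delta^{\chi_2}f(\gamma z,\gamma t)\quad(\gamma\in\Gamma),\qquad(\varpi f)(z,t)=f(pz,pt).
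\]
Its bounded $\OO_R$-linear dual is $\sD=\sD_\chi$. Duals carry the transpose of $\varpi$.

A \emph{lattice} in such a sheaf $\sF$ is a $\Gamma$-stable subsheaf $\sF^+$, defined over $C$, such that $\sF=\sF^+[1/p]$ and $\sF^+$ is locally a completed direct sum or a product of copies of $\OO^+\cO_{\OO_C}R_C^+$. The unit ball $\sA^+$ is an example. We say that $\sF$ is \emph{$N$-small} if $p^{-N}\varpi$ preserves some lattice. The dual of $\sF$ then has the same property for the transposed action.

For a $\delta$-analytic weight $\mu$, let $\sL_\mu=\OO_R\,v$ be the line bundle on $\Omega_w(\epsilon)$ with
\begin{equation}\label{eq:L}
\gamma v=j_w^{\,\mu_1-\mu_2}\Delta^{\mu_2}v,\qquad\varpi v=v .
\end{equation}

Identify the standard representation $\St$ with the span of $e_1=1$ and $e_2=t$. On $\mathbb P^1$ there is the tautological $\GL_2(\Q_p)$-equivariant sequence
\begin{equation}\label{eq:taut}
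0\to\sL^{\alg}_{(0,1)}\to\St\otimes\OO\to\sL^{\alg}_{(1,0)}\to0 .
\end{equation}
Its outer terms are generated by $t-z$ and $1$ on $\Omega_{w_0}(\epsilon)$, and by $1-ut$ and $t$ on $\Omega_1(\epsilon)$. Tensor products define $\sL^{\alg}_\mu$ for all $\mu\in\Z^2$. The generators show that $\sL_\mu^{\alg}$ restricts to $\sL_\mu$, except that $\varpi$ is multiplied by $p^{\mu_2}$ on $\Omega_{w_0}(\epsilon)$ and by $p^{\mu_1}$ on $\Omega_1(\epsilon)$. Put $\sN=\sL_\alpha^{\alg}$. Then
\begin{equation}\label{eq:small}
\sL_\mu\otimes\sN^{-N}\text{ is $N$-small on }\Omega_{w_0}(\epsilon),\qquad \sL_\mu\otimes\sN^{N}\text{ is $N$-small on }\Omega_1(\epsilon).
\end{equation}
Twisting \eqref{eq:taut} gives
\begin{equation}\label{eq:E}
0\to\OO\to\sE\to\sN\to0 .
\end{equation}

\subsection{Taylor expansions and the weight vector maps}

\begin{definition}
A \emph{ladder} is an equivariant vector bundle $\sM$ with an equivariant filtration $0=\sM_{-1}\subset\sM_0\subset\dots\subset\sM_m=\sM$ whose graded pieces are line bundles, such that for $1\le i\le m$ the filtered bundle $\sM_i/\sM_{i-2}$ is a twist of $\sE$ by a line bundle. Its \emph{bottom} is $\sM_0$ and its \emph{top} is $\sM/\sM_{m-1}\cong\sM_0\otimes\sN^m$.
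\end{definition}

Since $\sE$ has rank two, $\sE^\vee$ is a twist of $\sE$. Hence the dual of a ladder is a ladder.

\begin{prop}\label{prop:taylor}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] On $\Omega_{w_0}(\epsilon)$, the subsheaf $(t-z)^N\sA$ is equivariant and $N$-small, and it is an $\OO_R$-linear direct summand. If $\dot\nu-i\in R^\times$ for $0\le i\le N-2$, then $\sJ=\sA/(t-z)^N\sA$ is a ladder of rank $N$ with top $\sL_\chi$.
\item[(b)] On $\Omega_1(\epsilon)$ there are equivariant subsheaves $\sP\subset\sA^{(0)}$ and $\sA^{(r)}$, increasing with $r\in[0,\delta]\cap\Q$, such that $\sA^{(\delta)}=\sA$ and $\varpi\sA^{(r)}\subset\sA^{(\max(r-1,0))}$. The sheaf $\sP$ is a ladder of rank $N$ with bottom $\sL_{w_0\chi}$. It is an $\OO_R$-linear direct summand of $\sA^{(0)}$, and $\sA^{(0)}/\sP$ is $N$-small.
\end{enumerate}
\end{prop}

\begin{proof}
We use the identities
\[
\gamma t-\gamma z=\frac{\Delta\,(t-z)}{(a+ct)\,j_{w_0}},\qquad 1-\gamma u\cdot\gamma t=\frac{\Delta\,(1-ut)}{(a+ct)\,j_1}.
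\]

(a) Put $s=t-z$ and $j=j_{w_0}$. Locally $z$ lies in one disc of $\BB_\delta$, and $s$ is invertible on the others. Weierstrass division gives $\sA=s^N\sA\oplus\bigoplus_{i<N}\OO_Rs^i$. By the first identity the lattice $s^N\sA^+$ is stable under $\Gamma$. It is stable under $p^{-N}\varpi$ because $\varpi s=ps$. Since $a+ct=j+cs$, we have in $\sA$
\[
\gamma(s^i)\equiv j^\nu\Delta^{\chi_2}(\Delta/j^2)^i\Big(s^i+(\dot\nu-i)\frac cj\,s^{i+1}\Big)\pmod{s^{i+2}},\qquad\varpi(s^i)=p^is^i .
\]
In particular $\sA/s\sA=\sL_\chi$. For $\chi=(1,0)$ and $i=0,1$ these formulas describe $\St\otimes\OO$ in the basis $1,s$. So, for any $\chi$ with $\dot\nu-i$ invertible, the basis $s^i,(\dot\nu-i)s^{i+1}$ identifies $s^i\sA/s^{i+2}\sA$ with a twist of \eqref{eq:taut}.

(b) Put $q=t/(1-ut)$ and $j=j_1$. As $\epsilon\ge\delta$, the substitution $t\mapsto q$ is an automorphism of $\BB_\delta$ over $\Omega_1(\epsilon)$. So every section of $\sA$ is uniquely of the form $[g]=(1-ut)^\nu g(q)$ with $g$ analytic on $\BB_\delta$. By the second identity,
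\[
\gamma[g]=j^{-\nu}\Delta^{\chi_1}\Big[g\Big(\frac{j^2}\Delta\Big(q+\frac bj\Big)\Big)\Big],\qquad\varpi[g]=[g(pq)],
\]
where $\gamma$ and $\varpi$ also act on the coefficients of $g$. Let $\sA^{(r)}$ consist of the $[g]$ with $g$ analytic on $\BB_r$. Let $\sP$ consist of those with $g$ a polynomial of degree $<N$. The affine substitution above preserves degrees and each $\BB_r$, so these subsheaves are equivariant. The formula for $\varpi$ gives the stated inclusion. It also shows that $p^{-N}\varpi$ preserves the lattice of $\sA^{(0)}/\sP$ with basis $[q^i]$, $i\ge N$.

Filter $\sP$ by degree. The section $[1]$ spans $\sL_{w_0\chi}$, and modulo degree $i-2$ we have
\[
\gamma[q^i]\equiv j^{-\nu}\Delta^{\chi_1}(j^2/\Delta)^i\Big([q^i]+i\,\frac bj\,[q^{i-1}]\Big).
\]
For $\chi=(1,0)$ the sections $[q]=t$ and $[1]=1-ut$ form a basis of $\St\otimes\OO$. So, for any $\chi$ and $i\geq1$, the basis $[q^i],i[q^{i-1}]$ identifies the corresponding subquotient with a twist of \eqref{eq:taut}.
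\end{proof}

For $N=1$ the hypothesis in (a) is empty. We obtain, for every $\chi$, the two weight vector maps of \cite{RC}:
\begin{equation}\label{eq:wv}
\sL_{w_0\chi}\to\sA,\ \ v\mapsto(1-ut)^\nu\ \text{ on }\Omega_1(\epsilon);\qquad \sA\to\sL_\chi,\ \ f\mapsto f|_{t=z}\,v\ \text{ on }\Omega_{w_0}(\epsilon).
\end{equation}

\section{Sheaves on the modular curve}\label{sec:curve}

\subsection{The Hodge--Tate sequence and its connecting map}

In this subsection the level at $p$ is arbitrary. Give $D$ the log structure induced from $X$, and put $\Ih=\ker(\Oh\to\Oh_D)$. Let $\lambda$ be the projection from the pro-Kummer-\'etale site of $X_C$ to its analytic site. We use three foundational results.

\begin{enumerate}
\item[(A)] The perfectoid modular curve $X_\infty\sim\varprojlim X(p^m)$ has a $\GL_2(\Q_p)$-equivariant map $\pi_{\HT}$ to $\mathbb P^1$. The pullback of \eqref{eq:taut} descends to the Hodge--Tate sequence
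\[
0\to\omega^{-1}\otimes\Oh(1)\to T_pE\otimes\Oh\to\omega\otimes\Oh\to0 .
\]
The preimage of a rational subset of $\{|z|\le1\}$ or $\{|u|\le1\}$ is affinoid. It comes from an affinoid of $X(p^m)$ for large $m$, and the functions of finite level are dense in its ring of functions. See \cite[Theorem III.3.18]{Sch2} and \cite[\S4]{Pan}.
\item[(B)] Log affinoid perfectoid objects form a basis of the pro-Kummer-\'etale site. On them $\Oh^+$ and $\Oh_D^+$ have $p$-adically complete sections and almost zero higher cohomology, and $\Oh\to\Oh_D$ is surjective \cite[\S\S5.3--5.4]{DLLZ}.
\item[(C)] $R^i\lambda_*\Oh\cong\Omega^i_{X_C}(\log D)(-i)$. See \cite[Proposition 3.23]{Sch1} and \cite[Appendix A]{DRW1}.
\end{enumerate}

Pulling back by $\pi_{\HT}$ and descending, we regard the sheaves of Section \ref{sec:flag} as sheaves on $X$ or on open subsets of it. For instance $\sN=\omega^2\otimes\Oh(-1)$. Almost exactness of \v Cech complexes survives $\cO_{\OO_C} R_C^+$, completed direct sums and products. So the completeness and almost acyclicity in (B) hold for all lattices, on sufficiently small objects over $X_{\infty,C}$.

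Compact supports are imposed by taking coefficients in $\Ih$ in place of $\Oh$. \emph{We treat the two cases together}. In the compactly supported case, read $\omega^\mu(-D)$ for $\omega^\mu$ throughout.

\begin{lem}\label{lem:theta}
Let $V\subset X_C$ be an open affinoid, and let $\sF$ be $\Oh\cO R$ or $\Ih\cO R$. Then $H^0(V,\sF)$ is $\OO(V)\cO R$ or $\OO(-D)(V)\cO R$ respectively, and $H^i(V,\sF)=0$ for $i\ge2$. The connecting map of \eqref{eq:E},
\[
\theta\colon H^0(V,\sF\otimes\sN)\to H^1(V,\sF),
\]
is bijective.
\end{lem}

\begin{proof}
Suppose first that $R=\Q_p$. The cohomology of a cusp $x\in D_C$ is the continuous cohomology of its inertia group $\widehat\Z(1)$. With coefficients in $C$ it is a line in degrees $0$ and $1$, and zero above. At $x$ the Hodge--Tate sequence makes $T_pE\otimes C$ an extension of two trivial lines. This extension does not split, because inertia acts non-trivially on the Tate module of the Tate curve. So $\theta$ is bijective for $\Oh_D$.

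By (C) and the Kodaira--Spencer isomorphism, $\theta\colon\lambda_*\sN\to R^1\lambda_*\Oh$ is a map between isomorphic line bundles on the proper curve $X_C$. On each connected component it is therefore a scalar. Each component contains a cusp, so the scalar is non-zero. This proves the lemma for $\Oh$. The restriction $H^i(V,\Oh)\to H^i(V,\Oh_D)$ is surjective for $i=0$, and by $\theta$ also for $i=1$. Taking kernels gives the lemma for $\Ih$.

By (B), these groups are computed by \v Cech complexes of Banach $\OO(V)$-modules. Their cohomology is finitely generated, so the differentials have closed image. The exact functor $\cO_{\Q_p}R$ therefore commutes with cohomology, which gives the general case.
\end{proof}

\begin{lem}\label{lem:ladder}
Let $\sM$ be a ladder with bottom $\sL'$ and top $\sL$, and let $\HH^\bullet$ be a cohomological functor. Suppose that, for each graded piece $\sF$, the groups $\HH^i(\sF)$ vanish for $i\ne0,1$ and $\theta\colon\HH^0(\sF\otimes\sN)\to\HH^1(\sF)$ is bijective. Then $\HH^i(\sM)=0$ for $i\neq0,1$, and
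\[
\HH^0(\sL')\xrightarrow{\sim}\HH^0(\sM),\qquad\HH^1(\sM)\xrightarrow{\sim}\HH^1(\sL).
\]
\end{lem}

\begin{proof}
Induct on $m$. The connecting map $\HH^0(\sM/\sM_{m-1})\to\HH^1(\sM_{m-1})=\HH^1(\sM_{m-1}/\sM_{m-2})$ is $\theta$, so it is bijective. Now use the long exact sequence.
\end{proof}

\subsection{Overconvergent modular forms}

Return to level $\Gamma$. By (A), $\pi_{\HT}^{-1}\Omega_w(r)$ is the preimage of an affinoid $X_w(r)\subset X$. Define a closed subset $Z_w(r)$ of $X$ in the same way, with the inequality $|\cdot|\le|p|^r$ made strict. Classical points are dense in constructible sets, so $Z_w(r)$ is the closure of $\bigcup_{r'>r}X_w(r')$. For $r\le r'$ the open set $X_w(r)\setminus Z_w(r')$ is affinoid, again by (A).

For an open affinoid $V\subset X_w(\epsilon)$, let $V_m$ be its preimage in $X(p^m)$. Let $\eta$ be the image in $\omega\otimes\Oh$ of $e_1$ if $w=w_0$, and of $e_2$ if $w=1$. It is a generator over $\pi_{\HT}^{-1}\Omega_w(\epsilon)$, and $\gamma\eta=j_w\eta$. By the density in (A), for some $m\geq n$ there is a generator $\sigma$ of $\omega$ on $X_w(\epsilon)_m$ with $|\sigma/\eta-1|\le|p|^\delta$. In the basis $(\sigma/\eta)^{\mu_1-\mu_2}v$, the cocycle \eqref{eq:L} becomes $(\gamma\sigma/\sigma)^{\mu_1-\mu_2}\Delta^{\mu_2}$. Since $\Delta$ corresponds to $\Z_p(1)$, the sheaf $\sL_\mu(-\mu_2)$ is free on $V_m$. Put
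\[
\omega^\mu(V)=(\OO(V_m)\cO R)^{\Gamma/\Gamma(p^m)},
\]
with the action twisted by $(\gamma\sigma/\sigma)^{\mu_1-\mu_2}$. This is the overconvergent modular sheaf of \cite{BP2,RC}, because $\sigma$ trivialises the torsor used there to define it. By definition
\[
H^0_w(\omega^\mu)=H^0(X_w(\epsilon)_C,\omega^\mu),\qquad H^1_{w,c}(\omega^\mu)=H^1_{Z_w(\epsilon+1)}(X_w(\epsilon)_C,\omega^\mu).
\]

The module $\omega^\mu(V)$ is a direct summand of $\OO(V_m)\cO R$. Hence it is a projective Banach $R$-module, it commutes with base change in $R$, and Tate acyclicity holds. Restriction to an affinoid whose closure lies in $V$ is compact. Moreover, for $\epsilon\le r\le r'$,
\begin{equation}\label{eq:inj}
\omega^\mu(X_w(r))\to\omega^\mu(X_w(r)\setminus Z_w(r'))\quad\text{is injective.}
\end{equation}
Indeed, a connected component of $X_w(r)_m$ lying over $Z_w(r')$ would be an open and closed affinoid in a proper curve. There is no such component, so the identity theorem applies.

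For a pro-Kummer-\'etale sheaf $\sF$ on $X_w(\epsilon)$, put
\[
\HH^i_w(\sF)=H^i(X_w(\epsilon)_C,\sF),\qquad\HH^i_{w,c}(\sF)=H^{i+1}_{Z_w(\epsilon+1)}(X_w(\epsilon)_C,\sF).
\]
Note the shift in the second definition.

\begin{cor}\label{cor:H}
Let $\HH$ be $\HH_w$ or $\HH_{w,c}$. Then $\HH^i(\sL_\mu)=0$ for $i\ne0,1$, and $\theta\colon\HH^0(\sL_\mu\otimes\sN)\to\HH^1(\sL_\mu)$ is bijective. Furthermore
\[
\HH^0_w(\sL_\mu)=H^0_w(\omega^\mu)(\mu_2),\qquad\HH^0_{w,c}(\sL_\mu)=H^1_{w,c}(\omega^\mu)(\mu_2).
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:theta} to $V_{m,C}$ and take invariants under the finite group $\Gamma/\Gamma(p^m)$. This gives the assertions for $H^\bullet(V_C,-)$, for any affinoid $V\subset X_w(\epsilon)$, and so for $\HH_w$. Restriction from $X_w(\epsilon)$ to $X_w(\epsilon)\setminus Z_w(\epsilon+1)$ is injective on $H^0$ by \eqref{eq:inj}, and on $H^1$ by $\theta$. Thus $\HH^i_{w,c}(\sL_\mu)$ is its cokernel in degree $i$, and the rest follows.
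\end{proof}

\subsection{Hecke operators}

There are two finite Kummer \'etale maps $q_1,q_2$ from the curve of level $\Gamma\cap\varpi\Gamma\varpi^{-1}$ to $X$. The first is the projection, and the second is induced by $\varpi$. The action of $\varpi$ on an equivariant sheaf gives $q_2^*\sF\to q_1^*\sF$. Define
\[
U=\mathrm{Tr}_{q_1}\circ\varpi\circ q_2^*,\qquad\tau=q_2q_1^{-1}.
\]
This $U$ is the operator $U_p^t$. For dual sheaves we exchange the names $q_1$ and $q_2$ and use the transpose of $\varpi$, which on a line bundle is $\varpi^{-1}$. Then $U$ is $U_p$. We handle both situations at once with the following notation:
\[
\begin{array}{c|ccccc}
\sF&U&w&w'&\sL&\sL'\\\hline
\sA&U_p^t&w_0&1&\sL_\chi&\sL_{w_0\chi}\\
\sD&U_p&1&w_0&\sL_{-w_0\chi}&\sL_{-\chi}
\end{array}
\]
In either case \eqref{eq:wv} or its dual gives $\sL'\to\sF$ on $X_{w'}(\epsilon)$ and $\sF\to\sL$ on $X_w(\epsilon)$. Put $Z=Z_{w'}(\epsilon+1)$.

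\begin{lem}\label{lem:dyn}
Let $r\ge\epsilon$.
\begin{enumerate}
\item[(a)] $\tau X_w(r)\subset X_w(r+1)$.
\item[(b)] The map $q_1$ identifies $q_2^{-1}X_{w'}(r)$ with $X_{w'}(r+1)$, and $q_2^{-1}Z_{w'}(r)$ with $Z_{w'}(r+1)$.
\item[(c)] $\tau^m(X\setminus Z)\subset X_w(\epsilon)$ for large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets involved are constructible, so we may argue with classical points. The $p$ branches of $\tau$ lift to right multiplication by $\left(\begin{smallmatrix}1&0\\ip^n&1\end{smallmatrix}\right)\varpi$ for $\sA$, and by $\left(\begin{smallmatrix}1&i\\0&1\end{smallmatrix}\right)\varpi^{-1}$ for $\sD$, where $0\le i<p$. In coordinates they are
\[
\sA\colon\ z\mapsto\frac{pz}{1+ip^nz},\quad u\mapsto\frac{u+ip^n}p;\qquad\qquad\sD\colon\ u\mapsto\frac{pu}{1+iu},\quad z\mapsto\frac{z+i}p .
\]
Consider $\sA$. The first formula gives (a). By the second, some branch lands in $\Omega_1(r)$ if and only if the point lies in $\Omega_1(r+1)$, and that branch is unique. The same holds with strict inequalities, which gives (b). Each branch multiplies the distance from $u$ to $p^n\Z_p$ by at least $p$. Starting outside $Z$, we thus reach $|z|<1$ in a bounded number of steps. After that, each step multiplies $|z|$ by $|p|$. This gives (c). For $\sD$, exchange $z$ and $u$ and use the distance from $z$ to $\Z_p$.
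\end{proof}

In particular $X_w(\epsilon)$ and $X\setminus Z$ are stable under $\tau$. Hence $U$ acts on $\HH_w$, on $\HH_{w',c}$ (by excision), and on the long exact sequence of the pair $(X,Z)$. It commutes with $G$, with $\theta$, and with equivariant maps of sheaves.

\begin{remark}\label{rem:norm}
These are the good normalisations of \cite{BP1,RC}. Over $X_w(\epsilon)$ the correspondence on $\sN$ is $p^{-1}$ times that on $\sL_\alpha$. So $U$ on $\HH^0_w(\sL\otimes\sN)$ already contains the usual factor $p^{-1}$. On the bottom row of Theorem \ref{thm:main}(2), the normalised operator is $p^{-k_2}$ times the one given by the action of $\GL_2(\Q_p)$; for $V_\kappa^\vee$ the factor is $p^{k_2}$. (For classical coherent cohomology, \cite{RC} prints the same exponent for $U_p^t$ as for $U_p$. We take this to be a misprint, since equivariance of $\mathrm{Res}$ and $\mathrm{Cor}$ dictates the factor above.)
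\end{remark}

\subsection{Slopes}

Fix $h\in\Q$ and let $N$ be the least positive integer greater than $h$. Let $S$ be the set of polynomials $Q=1+c_1T+\dots+c_dT^d$ over $R$ with $c_d\in R^\times$ and $|c_i|\le p^{hi}$. These bounds say that all roots have valuation at most $h$.

Call an $R[U]$-module \emph{negligible} if $Q(U)$ is bijective on it for every $Q\in S$. A \emph{slope decomposition} is a decomposition $M=M^{\le h}\oplus M^{>h}$ with $M^{\le h}$ killed by some $Q(U)$ and $M^{>h}$ negligible. There are no non-zero maps or extensions between modules of the two kinds, since $Q(U)$ acts on these groups both as zero and bijectively. Hence negligible modules are stable under kernels, cokernels and extensions. The same is true of modules with a slope decomposition, and $M\mapsto M^{\le h}$ is exact on them.

A map with negligible kernel and cokernel is an \emph{$h$-isomorphism}. Such maps are stable under composition. If one side has a slope decomposition then so does the other, and their slope $\le h$ parts agree.

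\begin{lem}\label{lem:negl}
\leavevmode
\begin{enumerate}
\item[(a)] A map $f\colon M\to M'$ of $R[U]$-modules is an $h$-isomorphism if there is an additive map $g\colon M'\to M$ with $gf=U$ and $fg=U$.
\item[(b)] If $\sM$ is $N$-small, then all $\HH^i_w(\sM)$ and $\HH^i_{w',c}(\sM)$ are negligible.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $U$ kills the kernel and the cokernel.

For (b), it suffices to treat coefficients in $\Oh$ and in $\Oh_D$. Let $\sM^+$ be a lattice on which the correspondence is divisible by $p^N$, and let $M^+$ be the corresponding cohomology group of $\sM^+$. Derived $p$-complete modules are stable under kernels, cokernels and extensions \cite[Tag 091N]{Stacks}. So (B) and the \v Cech spectral sequence show that the cohomology of $\sM^+$ on a quasi-compact open set is derived $p$-complete. The same then holds for $M^+$. By quasi-compactness, $M^+[1/p]$ is the group in question.

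The operator $p^{-N}U$ acts on $M^+$. For $Q\in S$ we have $|c_ip^{Ni}|\le|p|^{N-h}$. Hence $Q(U)=1+p^{N-h}\phi$ for an $\OO_C$-linear endomorphism $\phi$ of $M^+$. This operator is unipotent modulo $p$, so it is bijective by the derived Nakayama lemma.
\end{proof}

For finiteness we need Riesz theory.

\begin{enumerate}
\item[(D)] Let $R$ be a reduced affinoid algebra and $U$ a compact operator on a projective Banach $R$-module. Over a suitable affinoid neighbourhood of any classical point, the module has a slope decomposition with finite projective slope $\le h$ part, and this decomposition is compatible with any further base change. See \cite[Theorem 3.3]{Buz} and \cite[\S2.3]{Han}.
\end{enumerate}

\begin{lem}\label{lem:finite}
Let $R$ be a reduced affinoid algebra, $x$ a classical point, and $M$ either $H^0_w(\omega^\mu)$ or $H^1_{w',c}(\omega^\mu)$. After shrinking $\mathrm{Spa}\,R$ around $x$, the module $M$ has a slope decomposition, and $M^{\le h}=P\otimes_RR_C$ as a $G$-module for a finite free $R$-module $P$. This is compatible with base change in $R$.
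\end{lem}

\begin{proof}
We work over $\Q_p$ and apply $\cO\,C$ at the end. On $\omega^\mu(X_w(\epsilon))$ the operator $U$, in any normalisation, is compact by Lemma \ref{lem:dyn}(a). So (D) applies.

For $\epsilon\le r\le r'$, let $K(r,r')$ be the two-term complex \eqref{eq:inj} for $w'$. It computes cohomology with supports in $Z_{w'}(r')$. By Lemma \ref{lem:dyn}(b), $U$ is induced by
\[
K(\epsilon+1,\epsilon+1)\xrightarrow{\ \varpi\circ q_2^*\ }K(\epsilon+2,\epsilon+2)\longleftarrow K(\epsilon,\epsilon+2)\longrightarrow K(\epsilon+1,\epsilon+1).
\]
The middle arrow is a quasi-isomorphism of bounded complexes of projective Banach modules, so it has a homotopy inverse. The last arrow is compact in both degrees. Thus $U$ lifts to a compact endomorphism of $K(\epsilon+1,\epsilon+1)$. By (D), after shrinking, its slope $\le h$ part is a complex $P^0\to P^1$ of finite projective modules. The differential is injective at every classical point by \eqref{eq:inj}, so its cokernel is projective. In both cases, shrink again to make $P$ free.
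\end{proof}

\section{The Eichler--Shimura maps}\label{sec:ES}

\subsection{Algebraic weights}

Only the definition of the classical maps is needed for Theorem \ref{thm:main}, but Faltings's theorem follows at once from the same lemmas.

Let $k=k_1-k_2\geq 0$, and let $\ell\subset\St\otimes\OO$ be the line in \eqref{eq:taut}. Filter $\Sym^k\St\otimes\OO$ by the subsheaves $\ell^{k-i}\Sym^i\St$. Comultiplication gives a map $\Sym^i\St\otimes\OO\to\St\otimes\sL^{\alg}_{(i-1,0)}$. It kills the multiples of $\ell^2$ and is multiplication by $1$ and $i$ on the two remaining graded pieces. Hence $V_\kappa\otimes\Oh$ is a ladder with bottom $\sL^{\alg}_{w_0\kappa}$ and top $\sL^{\alg}_\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:faltings}]
Apply Lemmas \ref{lem:theta} and \ref{lem:ladder} on affinoids where $\omega$ is free. They give
\[
\lambda_*(V_\kappa\otimes\Oh)=\omega^{w_0\kappa}(k_1),\qquad R^1\lambda_*(V_\kappa\otimes\Oh)=R^1\lambda_*\sL_\kappa^{\alg}\overset{\theta}{\cong}\omega^{\kappa+\alpha}(k_2-1).
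\]
The Leray spectral sequence becomes
\begin{equation}\label{eq:cl}
0\to H^1(X_C,\omega^{w_0\kappa})(k_1)\to H^1(X_C,V_\kappa\otimes\Oh)\to H^0(X_C,\omega^{\kappa+\alpha})(k_2-1)\to0 .
\end{equation}
By the primitive comparison theorem and purity \cite[Theorems 6.2.1 and 4.6.1]{DLLZ}, the middle term is $H^1(X_C,V_\kappa)\otimes C=H^1(Y_C,V_\kappa)\otimes C$. With $\Ih$ it is $H^1_c(Y_C,V_\kappa)\otimes C$ by \cite[Theorem 2.2.1]{LLZ}. The sequence splits because $H^1(G,C(k+1))=0$ \cite{Tate}.
\end{proof}

\subsection{Overconvergent weights}

Define
\begin{align*}
\ES^\vee&\colon\ \HH^0_{w',c}(\sL')\to\HH^0_{w',c}(\sF)=H^1_Z(X_C,\sF)\to H^1(X_C,\sF),\\
\ES&\colon\ H^1(X_C,\sF)\to\HH^1_w(\sF)\to\HH^1_w(\sL)\xrightarrow{\theta^{-1}}\HH^0_w(\sL\otimes\sN).
\end{align*}
By Corollary \ref{cor:H}, these maps have the sources and targets displayed in \eqref{eq:A} and \eqref{eq:D}. They are the maps of \cite{RC}, up to the sign convention for $\theta$. Consider the condition
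\begin{equation}\label{eq:unit}
\dot\nu-i\in R^\times\quad\text{for all integers }0\le i\le h-1 .
\end{equation}
It is the hypothesis of Proposition \ref{prop:taylor}(a) for our choice of $N$.

\begin{prop}\label{prop:local}
Assume \eqref{eq:unit}. Then $\HH^0_{w',c}(\sL')\to\HH^0_{w',c}(\sF)$ and $\HH^1_w(\sF)\to\HH^1_w(\sL)$ are $h$-isomorphisms, and $\HH^1_{w',c}(\sF)$ and $\HH^0_w(\sF)$ are negligible.
\end{prop}

\begin{proof}
Let $(\sM',\sM)$ be $(\sP,\sJ)$ if $\sF=\sA$, and $(\sJ^\vee,\sP^\vee)$ if $\sF=\sD$. These are ladders of rank $N$. The bottom of $\sM'$ is $\sL'$ and the top of $\sM$ is $\sL$.

The maps $\sM'\to\sF$ and $\sF\to\sM$ induce $h$-isomorphisms on $\HH^\bullet_{w',c}$ and $\HH^\bullet_w$ respectively. Indeed, Lemma \ref{lem:negl}(b) disposes of $(t-z)^N\sA$, of $\sA^{(0)}/\sP$ and of their duals. Lemma \ref{lem:negl}(a) applies to each inclusion $\sA^{(\max(r-1,0))}\subset\sA^{(r)}$ and to its dual, and finitely many of these lead from $\sA^{(0)}$ to $\sA$.

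By Lemma \ref{lem:ladder} and Corollary \ref{cor:H} we have $\HH^0_{w',c}(\sM')=\HH^0_{w',c}(\sL')$ and $\HH^1_w(\sM)=\HH^1_w(\sL)$. This is the first assertion. For the other two groups, Lemma \ref{lem:ladder} and one more application of $\theta$ give
\begin{align*}
\HH^1_{w',c}(\sM')&\cong\HH^1_{w',c}(\sL'\otimes\sN^{N-1})\cong\HH^0_{w',c}(\sL'\otimes\sN^{N}),\\
\HH^0_w(\sM)&\cong\HH^0_w(\sL\otimes\sN^{1-N})\cong\HH^1_w(\sL\otimes\sN^{-N}).
\end{align*}
The line bundles on the right are $N$-small, by \eqref{eq:small} or its dual. Lemma \ref{lem:negl}(b) finishes the proof.
\end{proof}

The splitting uses Tate's results \cite[\S3]{Tate}, in the following form. Let $K_m=\Q_p(\mu_{p^m})$ for $m\ge2$, let $K_\infty$ be the completion of their union, and let $g_m$ be a topological generator of $\mathrm{Gal}(K_\infty/K_m)$.

\begin{enumerate}
\item[(E)] We have $H^0(G_{K_\infty},R_C)=R\cO K_\infty$ and $H^1(G_{K_\infty},R_C)=0$. There are Galois stable decompositions $K_\infty=K_m\oplus K_m'$ such that $g_m-1$ is invertible on $K_m'$, with inverse bounded independently of $m$.
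\end{enumerate}

\begin{theo}\label{thm:exact}
Let $R$ be a reduced affinoid algebra, and let $x$ be a classical point such that $\dot\nu(x)$ is not an integer in $[0,h-1]$. Over an affinoid neighbourhood of $x$, the terms of \eqref{eq:A} and \eqref{eq:D} have slope decompositions, and their slope $\le h$ parts form short exact sequences of finite free $R_C$-modules. These sequences split $G$-equivariantly after inverting $\mathsf b$. The same holds with compact supports.
\end{theo}

\begin{proof}
Shrink $\mathrm{Spa}\,R$ so that \eqref{eq:unit} holds and Lemma \ref{lem:finite} applies to the two outer terms.

\emph{Exactness.} Put $W_0=X\setminus Z$ and $W_{m+1}=\tau W_m\cup X_w(\epsilon)$. By Lemma \ref{lem:dyn}, these open sets decrease and are equal to $X_w(\epsilon)$ for large $m$. Since $\tau W_m\subset W_{m+1}$, Lemma \ref{lem:negl}(a) applies to restriction from $W_m$ to $W_{m+1}$. So $H^i(W_{0,C},\sF)\to\HH^i_w(\sF)$ is an $h$-isomorphism. Now consider the long exact sequence of the pair $(X,Z)$:
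\[
H^0(W_{0,C},\sF)\to\HH^0_{w',c}(\sF)\to H^1(X_C,\sF)\to H^1(W_{0,C},\sF)\to\HH^1_{w',c}(\sF).
\]
By Proposition \ref{prop:local}, its two ends are negligible, and its second and fourth terms are $h$-isomorphic to $\HH^0_{w',c}(\sL')$ and $\HH^0_w(\sL\otimes\sN)$. Hence the middle term has a slope decomposition, and we get the exact sequence
\[
0\to\HH^0_{w',c}(\sL')^{\le h}\xrightarrow{\ES^\vee}H\xrightarrow{\ES}\HH^0_w(\sL\otimes\sN)^{\le h}\to0,\qquad H=H^1(X_C,\sF)^{\le h}.
\]
The outer terms are finite free over $R_C$, so $H$ is too.

\emph{Continuity of the Galois action.} The argument just given applies also over the uniform $R$-algebra $R_1=\mathrm{Cont}(G,R)$. Write $\sF_1$ for the corresponding sheaf. By Lemma \ref{lem:finite} and the five lemma,
\[
H^1(X_C,\sF_1)^{\le h}=H\otimes_{R_C}R_{1,C}=\mathrm{Cont}(G,H).
\]
Pullback along the action map $X_C\times G\to X_C$ takes values in $H^1(X_C\times G,\sF)=H^1(X_C,\sF_1)$. It is $R[U]$-linear, so it sends $\xi\in H$ to an element of $\mathrm{Cont}(G,H)$. The value of this element at $g$ is $g\xi$.

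\emph{Splitting.} Choose an $R_C$-linear section of $\ES$. By Lemma \ref{lem:finite}, its failure to be equivariant is a continuous cocycle with values in a finite sum of copies of $R_C(\psi)$, where $\psi=\chi_1-\chi_2+1$. It suffices to show that $\mathsf b$ kills $H^1(G,R_C(\psi))$. For large $m$ the element $\psi(g_m)$ is close to $1$, so $\psi(g_m)g_m-1$ is invertible on $R\cO K'_m$. By (E), restriction then gives an injection
\[
H^1(G,R_C(\psi))\hookrightarrow H^1(G_{K_m},R_C(\psi))=K_m\otimes_{\Q_p} R/(\psi(g_m)-1).
\]
Finally, $\psi(g_m)-1=\exp(\mathsf b\log\chi_{\mathrm{cyc}}(g_m))-1$ is $\mathsf b$ times a unit for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) holds because $Z$ and $X_w(\epsilon)$ are disjoint.

In (2), the upper squares commute because every construction is functorial in $R$. The bottom row is \eqref{eq:cl}, and $V_\kappa\otimes\Oh\subset\sA_\kappa$ consists of the polynomials in $t$ of degree at most $k_1-k_2$. Over $X_1(\epsilon)$ the bottom of this ladder is generated by $(1-ut)^{k_1-k_2}$. Over $X_{w_0}(\epsilon)$ the map to its top is evaluation at $t=z$. These are the maps \eqref{eq:wv}, so the lower squares commute by naturality of $\mathrm{Cor}$, $\mathrm{Res}$ and $\theta$. For $\sD$, dualise these identities between maps of sheaves.

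All the maps of sheaves are defined over $\Q_p$. They are equivariant once $\varpi$ is rescaled by $p^{-k_2}$ on $V_\kappa$. With Remark \ref{rem:norm}, this gives (3).

At $\kappa$ we have $\dot\nu=k_1-k_2>h-1$. So (4) and (5) are cases of Theorem \ref{thm:exact}.
\end{proof}

\subsection{Relation to earlier work}

The statement of Theorem \ref{thm:main} and the definition of its maps are due to Rodr\'iguez Camargo \cite{RC}. The map $\ES$ for distributions is due to \cite{AIS}. The splitting argument by Galois cohomology is taken from those two papers. The use of the coordinate $z$ to describe overconvergent forms is from Chojecki, Hansen and Johansson \cite{CHJ}. The supports, the dynamics of Lemma \ref{lem:dyn} and the compactness argument of Lemma \ref{lem:finite} follow Boxer and Pilloni \cite{BP1,BP2}. The formalism of slope decompositions is that of Ash and Stevens \cite{AS}, and divisibility by $p^N$ on a Taylor remainder is the idea behind their control theorem.

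Faltings \cite{Fal} proved that $\theta$ is the Kodaira--Spencer isomorphism up to sign; see also \cite[Theorem 4.2.2]{Pan}. We need only its bijectivity, and we claim no novelty for testing this at a cusp. The cancellation in Lemma \ref{lem:ladder} also goes back to Faltings for symmetric powers.

The closest antecedent of our argument is the work of Andreatta and Iovita \cite{AI}. They filter the sheaves of modular symbols near the ordinary loci. For odd $p$ and integral $h$, they prove under condition \eqref{eq:unit} that the map $\ES$ for distributions is surjective in slope $\le h$, by gluing cohomology classes with Kassaei's method. Pan \cite{Pan} and Pilloni \cite{Pil} make a related computation on the two Bruhat cells for locally analytic completed cohomology, using geometric Sen theory; \cite{BCGP} extends it to higher rank. Diao, Rosso and Wu \cite{DRW2} filter overconvergent cohomology by supports for $\mathrm{GSp}_4$, and identify the graded pieces near suitable classical points.

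The contribution of this paper is Proposition \ref{prop:local} and its use. The single map $\theta$ cancels the intermediate terms and also supplies the last unit of slope needed to reach the bound $h<k_1-k_2+1$. The whole sequence then follows from one long exact sequence, without classicality theorems, gluing or geometric Sen theory.

\end{document}
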